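\documentclass[11pt,reqno]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\BB}{\mathbb B}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\bM}{\mathbf M}
\newcommand{\bO}{\mathbf O}
\newcommand{\ind}[1]{\mathbf 1_{#1}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}

\title[Multi-parameter Radon averages]{Discrete multi-parameter Radon averages:\\
A short proof of the oscillation inequality}
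\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the maximal and oscillation inequalities of
Hejna-\L y\.zwa, Kim, Langowski, Mirek, Song and Wright for discrete
multi-parameter polynomial Radon averages. It covers every number of
parameters and the full range of exponents, with constants independent of
the coefficients. Apart from textbook harmonic analysis, it uses only Weyl's
inequality in one variable and the scalar Ionescu--Wainger theorem on $\ZZ$.
The solution of the multi-parameter Bellow--Furstenberg problem follows.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and statement of the results}
Do polynomial ergodic averages over a box converge almost everywhere when
the sides of the box grow at unrelated rates? This is the multi-parameter
Bellow--Furstenberg problem. It was recently settled by Hejna-\L y\.zwa, Kim,
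Langowski, Mirek, Song and Wright \cite{H+}, through an oscillation inequality
on the integer lattice. Our purpose is to give a simpler proof of their theorem.

Write $[N]:=(0,N]\cap\ZZ$, and let $\EE$ denote the average over a finite set.
Let $P:\ZZ^k\to\ZZ^d$ be a polynomial mapping with integer coefficients.
For $M\in[1,\infty)^k$ put
\[
A^P_Mf(x):=\EE_{m\in[M_1]\times\dots\times[M_k]}f(x-P(m)),\qquad x\in\ZZ^d.
\]
For $\tau>1$ let $\DD_\tau:=\{\tau^n:n\in\NN\}$, where $\NN=\{0,1,\dots\}$.

\begin{theorem}[{\cite[Theorem 1.2]{H+}}]\label{thm:main}
Let $d,k\in\ZZ_+$ and let $P$ be as above.
\begin{enumerate}
\item[(i)] For $1<p\le\infty$ and $f\in\ell^p(\ZZ^d)$,
\begin{equation}\label{eq:max}
\big\|\sup_{M\in\ZZ_+^k}|A^P_Mf|\big\|_p\le C_p\|f\|_p.
\end{equation}
\item[(ii)] Let $1<p<\infty$ and $\tau>1$. Suppose that
$I_0,\dots,I_J\in\DD_\tau^k$ increase strictly in each coordinate, and put
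$\BB[I_j]:=\prod_{i=1}^k[I_{j,i},I_{j+1,i})$. Then for $f\in\ell^p(\ZZ^d)$,
\begin{equation}\label{eq:osc}
\Big\|\Big(\sum_{j=0}^{J-1}\sup_{M\in\BB[I_j]\cap\DD_\tau^k}
|A^P_Mf-A^P_{I_j}f|^2\Big)^{1/2}\Big\|_p\le C_{p,\tau}\|f\|_p.
\end{equation}
\end{enumerate}
Besides the indicated parameters, the constants depend only on $k$ and
$\deg P$. Neither range of $p$ can be enlarged.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.8]{H+}}]\label{thm:erg}
Let $T_1,\dots,T_d$ be commuting invertible measure-preserving transformations
of a $\sigma$-finite measure space $(X,\mu)$. The averages
\[
A^P_{M;X}f(x):=\EE_{m\in[M_1]\times\dots\times[M_k]}
f\big(T_1^{P_1(m)}\cdots T_d^{P_d(m)}x\big)
\]
satisfy \eqref{eq:max} and \eqref{eq:osc} on $L^p(X)$. If $1<p<\infty$ and
$f\in L^p(X)$, they converge almost everywhere and in norm as
$\min_iM_i\to\infty$.
\end{theorem}

\subsection{A brief history}
For $P(m)=m$, pointwise convergence goes back to Dunford \cite{D} and Zygmund
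\cite{Z}. Bourgain \cite{B} treated one polynomial in one variable by the circle
method. The multiplier theorem of Ionescu and Wainger \cite{IW} later became the
standard way to carry such arguments from $\ell^2$ to $\ell^p$; see
\cite{MSZ,T2,KMPWW,KMSZ}. For continuous multi-parameter averages, the maximal
inequality is due to Ricci and Stein \cite{RS}, and the oscillation inequality to
Kosz, Langowski, Mirek and Plewa \cite{KLMP}. Bourgain, Mirek, Stein and Wright
\cite{BMSW} solved the discrete problem for $d=1$.

The proof in \cite{H+} is written for $k=2$, with a remark that it adapts to
larger $k$. Its main term is handled by a multi-frequency version of the
``parameters-gluing'' analysis of \cite{KLMP}. Its error term is split into two
regimes according to the ratio $\log M_1/\log M_2$. In the unbalanced regime the
circle method is applied to each variable in turn. This requires a chain of
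intermediate multipliers, a counting lemma based on Vandermonde determinants,
bounds for partially complete sums, and several summations by parts.

\subsection{Overview of the proof}
We argue by induction on $k$. Three observations replace the steps just listed.
\begin{enumerate}
\item[1.] Call a family of major-arc multipliers \emph{scale-invariant} if, on
each arc, its members are dilates of one Lipschitz profile. If the profiles are
uniformly small, then so is the $\ell^2$ oscillation norm of the family
(Proposition \ref{prop:small}).

\item[2.] Fix $M_1$, freeze $m_1$, and insert the major-arc approximation in the
other $k-1$ variables. On the major arcs, the resulting family is \emph{exactly}
scale-invariant in $M_2,\dots,M_k$. By the first observation, a pointwise bound
for multipliers now gives the required maximal bound. There is no second
application of the circle method and no division into regimes.

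\item[3.] For $p\ne2$ it suffices to bound the main term with a small loss.
Inside its defining integral, the main term is a tensor product of modulated
bumps on the line, and a modulation costs only a logarithm. Linear relations
among the exponents of the monomials therefore play no role.
\end{enumerate}

One important idea is taken from \cite[Section 7.1]{H+}. It is the use of
``major-arcs rigidity'' through exceptional sets that do not depend on the large
scales; see Step 3 in Section \ref{sec:l2}. The rigidity statement that we need
is a variant of a lemma of Green and Tao \cite[Lemma 4.5]{GT}, and we prove it in
a few lines. Other borrowed devices are credited where they occur.

We quote without proof only Lemma \ref{lem:weyl}, Theorem \ref{thm:IW}, and
textbook facts: the Calder\'on--Zygmund theorem and the Fefferman--Stein
inequality \cite[Chapters I and II]{St}, Khintchine's inequality, and
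interpolation. In particular, we do not use the double Weyl sum estimates of
\cite{BMSW}, the multiplier theorem for canonical fractions \cite{KMPWW}, the
continuous theory of \cite{RS,KLMP}, or the case $k=1$ of Theorem \ref{thm:main}.

\section{Notation and basic tools}\label{sec:not}

\subsection{Basic notation}
Fix $\tau>1$ and an integer $D\ge\max(1,\deg P)$. Let
\[
\Gamma:=\{0,\dots,D\}^k\setminus\{0\},\qquad (m)^\Gamma:=(m^\gamma)_{\gamma\in\Gamma}.
\]
For $n\in\NN^k$ we always write $M=(\tau^{n_1},\dots,\tau^{n_k})$, so that
$M^\gamma=\tau^{\gamma\cdot n}$. We put $M\circ\xi:=(M^\gamma\xi_\gamma)_\gamma$
and $\min n:=\min_in_i$. For a vector, $|\cdot|$ is the maximum norm.

The letters $c,C$ denote positive constants that depend \emph{only on $k$ and
$D$} and may change between occurrences. Constants implied by $\lesssim$ and
$O(\cdot)$ may also depend on $p$, $\tau$ and the parameter $\rho$ of Section
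\ref{sec:IW}.

Let $e(x):=e^{2\pi ix}$ and $\hat f(\xi):=\sum_xf(x)e(x\cdot\xi)$. We identify a
multiplier on $\TT^\Gamma$ with the operator it defines on $\ZZ^\Gamma$. Thus the
average along $(m)^\Gamma$ is
\[
A_n(\xi):=\EE_{m\in[M_1]\times\dots\times[M_k]}e\big(\xi\cdot(m)^\Gamma\big).
\]
Fractions and major arcs are the following $1$-periodic subsets of $\RR$:
\[
\cR_R:=\{a/q:a\in\ZZ,\ q\in[R]\},\qquad
\fM(R,N):=\{\alpha:\operatorname{dist}(\alpha,\cR_R)\le R/N\}.
\]
Fix a smooth $\eta:\RR\to[0,1]$ supported in $(-1,1)$ and equal to $1$ on
$[-1/\tau,1/\tau]$. For a vector $\zeta$ put
$\eta(\zeta):=\prod_\gamma\eta(\zeta_\gamma)$.

\subsection{Maximal and oscillation norms}
Let $S=(S_n)$ be a family of multipliers. Given disjoint finite sets of indices
$\BB_j$, called \emph{blocks}, let $[S_n]_p$ be the best constant in
\[
\Big\|\Big(\sum_j\sup_{n\in\BB_j}|S_nf|^2\Big)^{1/2}\Big\|_p\le[S_n]_p\|f\|_p.
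\]
Let $\bM_p(S)$ be the norm of $f\mapsto\sup_n|S_nf|$ on $\ell^p$. A \emph{chain}
is a sequence $\nu_0,\dots,\nu_J\in\NN^k$ that increases strictly in each
coordinate. Its blocks are $\BB_j:=\NN^k\cap\prod_i[\nu_{j,i},\nu_{j+1,i})$, and
we write $n^-:=\nu_j$ for $n\in\BB_j$. Put
\[
\bO_p(S):=\bM_p(S)+\sup_{\text{chains}}[S_n-S_{n^-}]_p.
\]
These norms obey the triangle inequality for series and integrals. Multiplying
$S$ by a fixed multiplier $U$ increases them by at most the factor
$\|U\|_{p\to p}$. Interpolation for each fixed chain gives
\begin{equation}\label{eq:interp}
\bO_p(S)\lesssim\bO_2(S)^\vartheta\,\bO_u(S)^{1-\vartheta},\qquad
\tfrac1p=\tfrac\vartheta2+\tfrac{1-\vartheta}u,\quad 0\le\vartheta\le1.
\end{equation}

A \emph{slice} is a set $\{n\in\NN^k:n_i=l\}$. It meets at most one block of a
chain, so $\bO_p\le3\bM_p$ for families supported in a slice. Hence, if $N\ge1$
and $S_n=0$ whenever $\min n\ge N$, then
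\begin{equation}\label{eq:slices}
\bO_p(S)\lesssim N\sup_{\text{slices }\cS}\bM_p(\ind{\cS}S).
\end{equation}

\subsection{Reduction to the canonical mapping}
We shall prove the following statement.

\begin{theorem}\label{thm:osc}
For all $k,D\in\ZZ_+$, $\tau>1$ and $1<p<\infty$ we have $\bO_p(A)<\infty$.
\end{theorem}

\begin{proof}[Deduction of Theorems \ref{thm:main} and \ref{thm:erg}]
This is standard; we start with Calder\'on's transference \cite{C}. Write
$P(m)=P(0)+\pi((m)^\Gamma)$ with $\pi:\ZZ^\Gamma\to\ZZ^d$ linear, and put
$T^v:=T_1^{v_1}\cdots T_d^{v_d}$. Let
$F_x(z):=f(T^{P(0)-\pi(z)}x)\ind{|z|\le N}$. For $n$ in a fixed finite set,
\[
A_nF_x(z)=A^P_{M;X}f(T^{-\pi(z)}x)\qquad\text{if }|z|\le N-N_0,
\]
with $N_0$ independent of $N$. Apply Theorem \ref{thm:osc} to $F_x$, integrate
$p$-th powers in $x$, divide by $(2N)^{|\Gamma|}$ and let $N\to\infty$. This gives
\eqref{eq:osc}, and the maximal inequality over $\DD_\tau^k$, on $L^p(X)$ with
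constant $\bO_p(A)$. Positivity and the case $\tau=2$ give \eqref{eq:max}, which
is trivial for $p=\infty$. The shifts on $\ZZ^d$ are a special case.

Suppose that convergence along $\DD_\tau^k$ fails on a set of positive measure.
Then there are $\varepsilon>0$ and $E$ with $0<\mu(E)<\infty$ such that, on $E$,
for every diagonal point $I\in\DD_\tau^k$ some $M\in\DD_\tau^k$ with $M\ge I$
satisfies $|A^P_{M;X}f-A^P_{I;X}f|>\varepsilon$. Choose diagonal points $I_j$
successively, so that the $j$-th supremum in \eqref{eq:osc} exceeds $\varepsilon$
on at least half of $E$. The integral of the oscillation over $E$ is then at
least $\varepsilon\sqrt J\mu(E)/2$, contradicting \eqref{eq:osc}. So there is a
finite limit $f_\tau$ along $\DD_\tau^k$. For $f\ge0$, comparison with
neighbouring boxes puts the unrestricted lower and upper limits between
$\tau^{-k}f_\tau$ and $\tau^kf_\tau$. Letting $\tau\downarrow1$ along a sequence
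gives pointwise convergence. Norm convergence follows from \eqref{eq:max} and
dominated convergence.

For sharpness take $P(m)=(m_1,0,\dots,0)$. If $f=\ind{\{0\}}$, the maximal
function over $\DD_\tau^k$ is $\gtrsim1/x$ at $(x,0,\dots,0)$ for $x\ge1$. So for
$p\le1$ both \eqref{eq:max} and \eqref{eq:osc} fail, the latter with one large
block. If $f=\pm1$ alternately on intervals of rapidly growing length, the
averages at the origin oscillate indefinitely. So \eqref{eq:osc} fails for
$p=\infty$.
\end{proof}

\subsection{Freezing a variable}
Let $k\ge2$. A prime marks an object attached to the last $k-1$ variables, as in
$n=(n_1,n')$, $M'$, $\Gamma'$, $A'$. Put $\Gamma^*:=\{0,\dots,D\}\times\Gamma'$,
so that $\Gamma\setminus\Gamma^*=\{(a,0):a\in[D]\}$. Define
\[
\lambda_y\xi:=\Big(\sum_{a=0}^D\xi_{(a,\gamma')}y^a\Big)_{\gamma'\in\Gamma'},
\qquad
\sigma_y(\xi):=e\Big(\sum_{a=1}^D\xi_{(a,0)}y^a\Big).
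\]
Then $\lambda_y$ involves only the coordinates in $\Gamma^*$, $\sigma_y$ involves
only the others, and
\begin{equation}\label{eq:freeze}
A_n(\xi)=\EE_{y\in[M_1]}\,\sigma_y(\xi)A'_{n'}(\lambda_y\xi).
\end{equation}
For $y\in\ZZ$ the operator $\sigma_y$ is a translation. Replacing each
$\xi_{(0,\gamma')}$ by $(\lambda_y\xi)_{\gamma'}$ is a unimodular integral change
of variables. Hence every family $S'$ on $\TT^{\Gamma'}$ satisfies
\begin{equation}\label{eq:pull}
\bM_p\big(\sigma_yS'(\lambda_y\,\cdot\,)\big)\le\bM_p(S').
\end{equation}

\section{Exponential sum estimates}\label{sec:exp}

\subsection{Weyl's inequality and rigidity}
Let $g(y)=\sum_{a=0}^D\alpha_ay^a$ be a real polynomial. We use Weyl's inequality
in the form of \cite[Proposition 4.3]{GT}. It is stated there in the binomial
basis; passing to monomials multiplies the denominator by at most $D!$.

\begin{lemma}[Weyl]\label{lem:weyl}
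If $R\ge2$, $Y\ge1$ and $|\EE_{y\in[Y]}e(g(y))|\ge1/R$, then
$\alpha_a\in\fM(R^C,Y^a)$ for $1\le a\le D$.
\end{lemma}

\begin{lemma}[Rigidity]\label{lem:rigid}
There is $C_0=C_0(D)$ with the following property. Let $R\ge2$ and
$Y,N\ge R^{C_0}$. If $g(y)\in\fM(R,N)$ for a proportion at least $1/R$ of the
$y\in[Y]$, then $\alpha_a\in\fM(R^{C_0},Y^aN)$ for $0\le a\le D$.
\end{lemma}

\begin{proof}
As in \cite[Lemma 4.5]{GT}, we apply Weyl's inequality to many multiples of $g$.
For some $q\in[R]$ we have $\operatorname{dist}(qg(y),\ZZ)\le R^2/N$ for a
proportion at least $R^{-2}$ of the $y$. Put $H:=\lceil4R^2\rceil$ and
$Z:=N/(8HR^2)\ge1$. For these $y$ and all $z\in[Z]$, $h\in[H]$, the number
$hzqg(y)$ is within $1/8$ of an integer. Hence
\[
\EE_{y\in[Y]}\big|\EE_{h\in[H]}e(hzqg(y))\big|^2\ge\frac1{2R^2},\qquad z\in[Z].
\]
When the square is expanded, the diagonal contributes at most $1/(4R^2)$. So for
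each $z$ there is $h\in[H]$ with $|\EE_ye(hzqg(y))|\ge1/(4R^2)$. Fix $a\ge1$.
Lemma \ref{lem:weyl} and division by $hq$ give
\[
z\alpha_a=\theta_z+\beta_z,\qquad\theta_z\in\cR_{R_1},\quad|\beta_z|\le R_1Y^{-a},
\]
where $R_1=R^C$. If $2z\le Z$, then $\theta_{2z}-2\theta_z$ is a fraction with
denominator at most $R_1^2$. Its modulus is at most $3R_1/Y<R_1^{-2}$ if $C_0$ is
large, so it vanishes. Thus $\beta_{2z}=2\beta_z$. Running through the powers of
two up to $Z$ gives $|\beta_1|\le2R_1/(ZY^a)\le R^C/(Y^aN)$, which is the claim
for $a\ge1$. For $a=0$, use $\alpha_0=g(y)-\sum_{a\ge1}\alpha_ay^a$ at one $y$
with $g(y)\in\fM(R,N)$.
\end{proof}

The multi-parameter Weyl inequality follows by induction, much as in \cite{T1}.

\begin{lemma}\label{lem:multi}
Let $R\ge1$ and $\min_iM_i\ge R$. If $\xi_\gamma\notin\fM(R,M^\gamma)$ for some
$\gamma\in\Gamma$, then $|A_n(\xi)|\le2R^{-c}$.
\end{lemma}

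\begin{proof}
It suffices to show that $R\ge2$, $\min_iM_i\ge R^C$ and $|A_n(\xi)|\ge1/R$ imply
$\xi_\gamma\in\fM(R^C,M^\gamma)$ for all $\gamma$. For $k=1$ this is Lemma
\ref{lem:weyl}. For $k\ge2$, permute the variables so that $\gamma=(a,\gamma')$
with $\gamma'\ne0$. By \eqref{eq:freeze}, $|A'_{n'}(\lambda_y\xi)|\ge1/(2R)$ for a
proportion at least $1/(2R)$ of the $y\in[M_1]$. For these $y$ the induction
hypothesis gives $(\lambda_y\xi)_{\gamma'}\in\fM(R_1,M'^{\gamma'})$, where
$R_1\ge2R$ is a fixed power of $2R$. Now apply Lemma \ref{lem:rigid} to
$g(y)=(\lambda_y\xi)_{\gamma'}$, with parameters $R_1$, $Y=M_1$ and
$N=M'^{\gamma'}$.
\end{proof}

\subsection{Complete sums and oscillatory integrals}
For $\theta\in\QQ^\Gamma$ with a common denominator $q$, and
$\zeta\in\RR^\Gamma$, put
\[
G(\theta):=\EE_{r\in[q]^k}e\big(\theta\cdot(r)^\Gamma\big),\qquad
\Phi(\zeta):=\int_{[0,1]^k}e\big(\zeta\cdot(x)^\Gamma\big)\,dx.
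\]
The value $G(\theta)$ does not depend on the choice of $q$. Splitting $m$ into
residue classes modulo $q$ and comparing each Riemann sum with its integral, we get
\begin{equation}\label{eq:riemann}
A_n(\xi)=G(\theta)\Phi(\zeta)+O\big(q(1+|\zeta|)\tau^{-\min n}\big),\qquad
\zeta=M\circ(\xi-\theta).
\end{equation}
Fix $\theta$ and $\zeta$, and let $\min n\to\infty$. If
$\theta_\gamma\notin\cR_R$ or $|\zeta_\gamma|>R$, then eventually
$\xi_\gamma\notin\fM(R,M^\gamma)$. So Lemma \ref{lem:multi} shows, for $R\ge1$, that
\begin{equation}\label{eq:decay}
|G(\theta)\Phi(\zeta)|\le2R^{-c}\qquad
\text{unless $\theta\in\cR_R^\Gamma$ and $|\zeta|\le R$.}
\end{equation}

\section{Multi-parameter Ionescu--Wainger estimates}\label{sec:IW}

\subsection{The multiplier theorem and the choice of parameters}
We use the theorem of \cite{IW} as stated in \cite[Theorem 2.1]{MSZ}, and only for
scalar multipliers in dimension one. Call $p$ \emph{even} if $p$ or $p/(p-1)$ is an
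even integer.

\begin{theorem}[Ionescu--Wainger]\label{thm:IW}
For every $\varepsilon>0$ and integer $N\ge2$ there is a $1$-periodic set $\Sigma$
with $\cR_N\subseteq\Sigma\subseteq\cR_{\max(N,\exp(N^\varepsilon))}$ and the
following property. If $p$ is even and $\mathfrak m$ is a multiplier on $\RR$
supported in $|\beta|\le\frac12\exp(-N^\varepsilon)$, then
\[
\Big\|\sum_{\theta\in\Sigma}\mathfrak m(\cdot-\theta)\Big\|_{\ell^p(\ZZ)\to\ell^p(\ZZ)}
\le C_{p,\varepsilon}(\log N)\|\mathfrak m\|_{L^p(\RR)\to L^p(\RR)}.
\]
\end{theorem}

The proof has one small parameter $\rho\in(0,1)$, which is chosen last. For a
\emph{level} $s\in\NN$ put
\[
R:=\tau^s,\qquad\kappa=\kappa_s:=R^\rho,\qquad Q:=\exp(\sqrt\kappa),\qquad
W:=\lfloor Q\rfloor!,\qquad\chi_s(n):=\ind{\min n\ge\kappa_s}.
\]
We always take $s\ge s_0$, with $s_0$ large in terms of $k,D,\tau,\rho$. We may
then assume, for any fixed $C$, that
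\begin{equation}\label{eq:hier}
R^C\le Q\qquad\text{and}\qquad Q^C\le\tau^\kappa.
\end{equation}
Points of $\cR_Q$ are $Q^{-2}$-separated, so the intervals of radius
$\tau^{1-\kappa/2}$ around them are disjoint. We write
\[
X\lessapprox Y\qquad\text{for}\qquad X\lesssim\kappa^CY=R^{C\rho}Y.
\]
Since $C$ does not depend on $\rho$, a gain $R^{-c}$ beats such a loss when $\rho$
is small.

Let $\Sigma_s$ be the set given by Theorem \ref{thm:IW} for $N=\lceil R\rceil$ and
$\varepsilon=\rho/3$. Then $\cR_R\subseteq\Sigma_s\subseteq\cR_Q$. The theorem
applies to multipliers supported in $|\beta|\le1/(2Q)$, with a loss
$\log N\lessapprox1$.

\subsection{One-parameter estimates}
Call $(p,\Sigma,\psi)$ \emph{admissible} in either of the following cases:
\begin{enumerate}
\item[(a)] $p$ is even, $\Sigma=\Sigma_s$, and $\psi(\beta)=e(b\beta)\eta(\beta)$
with $b\in[-R,R]$;
\item[(b)] $p=2$, $\Sigma=\cR_Q$, and $\psi=\eta$ or $\psi=\ind{[-1,1]}$.
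\end{enumerate}

\begin{lemma}\label{lem:one}
Let $(p,\Sigma,\psi)$ be admissible and $\gamma\in\Gamma$. Put
$\Psi_t(\xi):=\sum_{\theta\in\Sigma}\psi(\tau^t(\xi_\gamma-\theta))$.
\begin{enumerate}
\item[(i)] For any blocks, any family $S$ and any integers $t(n)\ge\kappa/2$,
\[
[\Psi_{t(n)}S_n]_p\lessapprox[S_n]_p.
\]
\item[(ii)] For any integers $\kappa/2\le t_0<\dots<t_J$,
\[
\Big\|\Big(\sum_j\sup_{t_j\le t<t_{j+1}}|(\Psi_t-\Psi_{t_j})f|^2\Big)^{1/2}\Big\|_p
\lessapprox\|f\|_p.
\]
\end{enumerate}
\end{lemma}

The proof uses the Rademacher--Menshov argument for small scales and periodicity
for large ones, as in \cite{MT,MSZ} and \cite[Section 4]{H+}. The logarithmic cost
of a modulation is familiar from shifted square functions; see \cite{Mu}.

\begin{proof}
Let $\Theta_t$ be $\Psi_t$ with $\eta$ in place of $\psi$. Then
$\|\Theta_t\|_{p\to p}\lessapprox1$, and $\Theta_t\Theta_u=\Theta_t$ for integers
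$t>u\ge\kappa/2-1$.

\step{Step 1.} We claim that, for finite sums over $t\ge\kappa/2$ with
$|\varepsilon_t|\le1$,
\begin{equation}\label{eq:uncond}
\Big\|\sum_t\varepsilon_t(\Psi_t-\Theta_t)\Big\|_{p\to p}+
\Big\|\sum_t\varepsilon_t(\Theta_t-\Theta_{t-1})\Big\|_{p\to p}\lessapprox1.
\end{equation}
In case (b) the summands have boundedly overlapping supports, and Plancherel's
theorem applies. In case (a) let $w$ be $\psi-\eta$ or $\eta-\eta(\cdot/\tau)$. Its
inverse Fourier transform satisfies $\int\check w=0$,
$\|\check w\|_1+\|\check w'\|_1\lesssim1$ and
$\int|x\check w(x)|\,dx\lesssim R$. Therefore
\[
|w(\beta)|\lesssim\min\big(R|\beta|,1,|\beta|^{-1}\big),\qquad
\int_{|x|>2|y|}|\check w(x-y)-\check w(x)|\,dx\lesssim\min\big(|y|,1,R|y|^{-1}\big).
\]
Summing over dilates, the multiplier $\sum_t\varepsilon_tw(\tau^t\beta)$ has
supremum and H\"ormander constant $O(\log R)$. By the Calder\'on--Zygmund theorem
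its norm on $L^p(\RR)$ is $O(\log R)$. Theorem \ref{thm:IW} gives \eqref{eq:uncond}.

\step{Step 2.} We prove (i). Only finitely many values of $t$ occur. Suppose that
$V_t=\int_0^1a_t(\omega)U_\omega\,d\omega$ with scalars $a_t(\omega)$ and
multipliers $U_\omega$. Since multipliers commute, Minkowski's inequality gives
\begin{equation}\label{eq:mink}
[V_{t(n)}S_n]_p\le[S_n]_p\int_0^1\sup_t|a_t(\omega)|\,\|U_\omega\|_{p\to p}\,d\omega.
\end{equation}
Together with \eqref{eq:uncond}, this handles
\[
\Psi_t-\Theta_t=\int_0^1e(-t\omega)\sum_ue(u\omega)(\Psi_u-\Theta_u)\,d\omega.
\]
It remains to treat $\Theta_t$. Put $t_-:=\lceil\kappa/2\rceil$ and
$t_+:=\lceil Q^3\rceil$. For $t_-\le t\le t_+$,
\[
\Theta_t=\Theta_{t_-}+\int_0^1e(-t\omega)\Big(\sum_{v=0}^{t_+}e(v\omega)\Big)
\sum_{t_-<u\le t_+}e(u\omega)(\Theta_u-\Theta_{u-1})\,d\omega.
\]
The Dirichlet kernel here has $L^1$ norm $O(\log t_+)=O(\kappa)$. So
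\eqref{eq:mink} handles $\Theta_{\min(t,t_+)}$.

For $t>t_+$, note that $\Sigma\subseteq W^{-1}\ZZ$ and $\tau^{t_+}\ge2W$. Hence
\[
\Theta_t=E_t\Theta_{t_+},\qquad
E_t(\xi):=\sum_{\theta\in W^{-1}\ZZ}\eta(\tau^t(\xi_\gamma-\theta)).
\]
The operator $E_t$ is convolution in $x_\gamma$ with
$W\tau^{-t}\check\eta(\tau^{-t}x_\gamma)\ind{W\ZZ}(x_\gamma)$. Thus
$|E_tg|\lesssim\mathcal Mg$, where $\mathcal M$ is the Hardy--Littlewood maximal
operator along progressions of step $W$ in that coordinate. With $E_t:=1$ for
$t\le t_+$, any functions $g_n$ satisfy
\[
\sup_{n\in\BB_j}|E_{t(n)}g_n|\lesssim\mathcal M\big(\sup_{n\in\BB_j}|g_n|\big).
\]
Take $g_n=\Theta_{\min(t(n),t_+)}S_nf$ and apply the Fefferman--Stein inequality on
each progression. This proves (i).

\step{Step 3.} We prove (ii). The contribution of $\Psi_t-\Theta_t$ is at most
$2(\sum_t|(\Psi_t-\Theta_t)f|^2)^{1/2}$. For $t_j\le t<t_{j+1}$ we have
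\[
\Theta_t-\Theta_{t_j}=(\Theta_t-\Theta_{t_j})(\Theta_{t_j-1}-\Theta_{t_{j+1}}).
\]
By (i), the contribution of $\Theta_t$ is therefore controlled in norm by
$(\sum_j|(\Theta_{t_j-1}-\Theta_{t_{j+1}})f|^2)^{1/2}$. Both square functions have
norm $\lessapprox\|f\|_p$, by \eqref{eq:uncond} and Khintchine's inequality. For the
second, note that each $\Theta_u-\Theta_{u-1}$ enters at most two of the terms.
\end{proof}

\subsection{Tensor products}
Products are handled by telescoping, as in \cite{MSzW,H+}.

\begin{proposition}\label{prop:prod}
Let $\emptyset\ne\Lambda\subseteq\Gamma$. For $\gamma\in\Lambda$ let
$(p,\Sigma,\psi_\gamma)$ be admissible and let $h_\gamma\le\kappa/2$ be an integer.
Put
\[
\Pi_n(\xi):=\chi_s(n)\prod_{\gamma\in\Lambda}\sum_{\theta\in\Sigma}
\psi_\gamma\big(\tau^{\gamma\cdot n-h_\gamma}(\xi_\gamma-\theta)\big).
\]
Then $\bM_p(\Pi S)\lessapprox\bM_p(S)$ for every family $S$, and
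$\bO_p(\Pi)\lessapprox1$.
\end{proposition}

\begin{proof}
If $\chi_s(n)=1$, then $\gamma\cdot n-h_\gamma\ge\kappa/2$. The first claim follows
by applying Lemma \ref{lem:one}(i) to each factor, with one arbitrarily large block.
In particular $\bM_p(\Pi)\lessapprox1$.

Fix a chain. Among the blocks with $\min\nu_j<\kappa$, only the last can meet the
support of $\chi_s$, and it is controlled by $\bM_p(\Pi)$. So we may assume
$\min\nu_0\ge\kappa$. Write $\Pi_n-\Pi_{n^-}$ as a sum of $|\Lambda|$ products. In
each, one factor is a difference and the others are evaluated at $n$ or at $n^-$.
Remove those others by Lemma \ref{lem:one}(i). The difference is bounded by Lemma
\ref{lem:one}(ii), because $\gamma\cdot\nu_j\le\gamma\cdot n<\gamma\cdot\nu_{j+1}$
for $n\in\BB_j$.
\end{proof}

\subsection{Scale-invariant families}
The next result turns pointwise bounds for multipliers into oscillation bounds.

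\begin{proposition}\label{prop:small}
Let $\emptyset\ne\Lambda\subseteq\Gamma$, and write $\xi=(\xi^*,\xi^0)$ with
$\xi^*\in\TT^\Lambda$ and $\xi^0\in\TT^{\Gamma\setminus\Lambda}$. For
$\theta\in\cR_Q^\Lambda$ let $H_\theta(\zeta,\xi^0)$ be a continuous function on
$\RR^\Lambda\times\TT^{\Gamma\setminus\Lambda}$ that depends on $\theta$ only modulo
$1$. Suppose that each $H_\theta$ is $1$-Lipschitz in $\zeta$, vanishes for
$|\zeta|>Q$, and satisfies $|H_\theta|\le\delta\le1$. Then
\[
S_n(\xi):=\chi_s(n)\sum_{\theta\in\cR_Q^\Lambda}
H_\theta\big(M\circ(\xi^*-\theta),\xi^0\big)
\qquad\text{satisfies}\qquad\bO_2(S)\lessapprox\delta^{1/2}.
\]
\end{proposition}

\begin{proof}
We expand $S_n$ in sharp cutoffs, with coefficients independent of $n$. For almost
every $\xi$, each $\xi_\gamma$ with $\gamma\in\Lambda$ has a unique nearest point
$\theta_\gamma\in\cR_Q$, and $\beta_\gamma:=\xi_\gamma-\theta_\gamma\ne0$. Let
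$u_\gamma$ be the largest integer with $\tau^{u_\gamma}|\beta_\gamma|\le1$. For
$h\in\ZZ^\Lambda$ put
\[
F_\xi(h):=H_\theta\big((\tau^{h_\gamma+u_\gamma}\beta_\gamma)_{\gamma\in\Lambda},\xi^0\big),
\qquad
a_h(\xi):=\sum_{\omega\in\{0,1\}^\Lambda}(-1)^{\sum_\gamma\omega_\gamma}F_\xi(h+\omega).
\]
Since $\tau^{h_\gamma-1}<|\tau^{h_\gamma+u_\gamma}\beta_\gamma|\le\tau^{h_\gamma}$,
both vanish if some $h_\gamma>\kappa/2$. Telescoping in each coordinate gives
$F_\xi(v)=\sum_{h\ge v}a_h(\xi)$.

If $\chi_s(n)=1$, only the nearest $\theta$ contributes to $S_n(\xi)$, so
$S_n(\xi)=F_\xi((\gamma\cdot n-u_\gamma)_\gamma)$. The condition
$h_\gamma\ge\gamma\cdot n-u_\gamma$ says exactly that
$\tau^{\gamma\cdot n-h_\gamma}|\beta_\gamma|\le1$. Thus
\[
S_n=\sum_{h:\ \max_\gamma h_\gamma\le\kappa/2}a_h\,\Pi^h_n,
\]
where $\Pi^h$ is the family of Proposition \ref{prop:prod} with $\Sigma=\cR_Q$ and
$\psi_\gamma=\ind{[-1,1]}$.

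Clearly $|a_h|\lesssim\delta$. Pairing the terms of $a_h$ in the direction $\gamma$
and using the Lipschitz bound gives $|a_h|\lesssim\min(1,\tau^{h_\gamma})$ for each
$\gamma$. Taking a geometric mean,
\[
\|a_h\|_\infty\lesssim\delta^{1/2}\prod_{\gamma\in\Lambda}
\min(1,\tau^{h_\gamma})^{1/(2|\Lambda|)}.
\]
So $\sum_h\|a_h\|_\infty\lesssim\kappa^{|\Lambda|}\delta^{1/2}$. Since
$\bO_2(a_h\Pi^h)\lessapprox\|a_h\|_\infty$, the result follows.
\end{proof}

\section{Multi-parameter circle method: Proof of Theorem \ref{thm:osc}}

\subsection{Approximating multipliers}
Put $\Phi_s(\zeta):=\Phi(\zeta)\eta(\zeta/R)$. This function is bounded and
Lipschitz uniformly in $s$. For $\min n\ge\kappa_s$ define
\[
L^s_n(\xi):=\sum_{\theta\in\cR_R^\Gamma}G(\theta)\Phi_s(M\circ(\xi-\theta)),\qquad
K^s_n(\xi):=\sum_{\theta\in\Sigma_s^\Gamma}G(\theta)\Phi_s(M\circ(\xi-\theta)).
\]
In each sum the terms have disjoint supports. We use $L^s$ on $\ell^2$ and $K^s$ on
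$\ell^p$.

\begin{proposition}\label{prop:model}
For $s>s_0$ and even $p$,
\begin{gather}
\|A_n-L^s_n\|_{L^\infty(\TT^\Gamma)}\lesssim R^{-c}\qquad\text{if }\min n\ge\kappa_s,
\label{eq:point}\\
\bO_2\big(\chi_s(L^s-L^{s-1})\big)+\bO_2\big(\chi_s(K^s-L^s)\big)\lessapprox R^{-c},
\label{eq:diff}\\
\bO_p(\chi_sK^s)\lessapprox1.\label{eq:Kp}
\end{gather}
In particular, $\bO_2(\chi_sL^s)\lessapprox1$.
\end{proposition}

\begin{proof}
If $\xi_\gamma\in\fM(R/\tau,M^\gamma)$ for all $\gamma$, then \eqref{eq:riemann}
gives $|A_n(\xi)-L^s_n(\xi)|\lesssim R^{|\Gamma|+1}\tau^{-\kappa}\le R^{-1}$.
Otherwise both $A_n(\xi)$ and $L^s_n(\xi)$ are $O(R^{-c})$, by Lemma \ref{lem:multi}
and \eqref{eq:decay}. This proves \eqref{eq:point}.

Up to a constant factor, both families in \eqref{eq:diff} have the form of
Proposition \ref{prop:small} with $\Lambda=\Gamma$. Their profiles are
$G(\theta)\Phi(\zeta)$ times a difference of cutoffs, which vanishes when
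$\theta\in\cR_{R/\tau^2}^\Gamma$ and $|\zeta|\le R/\tau^2$. By \eqref{eq:decay} we
may take $\delta\lesssim R^{-c}$. This proves \eqref{eq:diff}.

For \eqref{eq:Kp} put $\psi_b(\beta):=e(b\beta)\eta(\beta)$ and
$\mathcal G(\xi):=\sum_{\theta\in\Sigma_s^\Gamma}G(\theta)\eta(2Q^2(\xi-\theta))$.
By the definition of $\Phi$ and disjointness of supports,
\[
K^s_n(\xi)=\mathcal G(\xi)\int_{[0,1]^k}\prod_{\gamma\in\Gamma}\sum_{\theta\in\Sigma_s}
\psi_{Rx^\gamma}\big(\tau^{\gamma\cdot n-s}(\xi_\gamma-\theta)\big)\,dx.
\]
Proposition \ref{prop:prod} bounds the integrand uniformly in $x$. It remains to show
that $\|\mathcal G\|_{p\to p}\lessapprox1$. Weighted bounds of this kind appear in
\cite{T2,KMSZ}; here a modulation suffices. With
$\mathfrak m_a(\beta):=e(-a\beta)\eta(2Q^2\beta)$, we have
\[
\mathcal G(\xi)=\EE_{r\in[W]^k}\,e\big(\xi\cdot(r)^\Gamma\big)
\prod_{\gamma\in\Gamma}\sum_{\theta\in\Sigma_s}\mathfrak m_{r^\gamma}(\xi_\gamma-\theta).
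\]
The exponential is a translation, and the kernel of $\mathfrak m_a$ has $L^1(\RR)$
norm $\|\check\eta\|_1$ for every $a$. Apply Theorem \ref{thm:IW} in each coordinate.
\end{proof}

\subsection{The key \texorpdfstring{$\ell^2$}{l2} estimate}
In Section \ref{sec:l2} we upgrade \eqref{eq:point} as follows.

\begin{proposition}\label{prop:key}
There are $c,\rho_0>0$, depending only on $k$ and $D$, such that for $\rho\le\rho_0$
and all large $s$,
\begin{equation}\label{eq:key}
\bO_2\big(\chi_s(A-L^s)\big)\lesssim\tau^{-cs}.
\end{equation}
\end{proposition}

\subsection{The \texorpdfstring{$\ell^p$}{lp} estimate}

\begin{proof}[Proof of Theorem \ref{thm:osc}, assuming \eqref{eq:key}]
We use induction on $k$. First, $\bM_u(\ind{\cS}A)\lesssim1$ for all slices $\cS$ and
all $u\in(1,\infty)$. For $k=1$ this is trivial. For $k\ge2$ it follows from symmetry,
\eqref{eq:freeze}, \eqref{eq:pull} and the induction hypothesis. Put
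\[
X^s:=(1-\chi_s)A+\chi_sK^s.
\]
By \eqref{eq:slices} and \eqref{eq:Kp}, and by \eqref{eq:key} and \eqref{eq:diff},
respectively,
\[
\bO_u(X^s)\lesssim\tau^{C\rho s}\quad\text{for even }u,\qquad\qquad
\bO_2(A-X^s)\lesssim\tau^{(C\rho-c)s}.
\]
Given $p$, choose an even $u$ and $\vartheta\in(0,1]$ as in \eqref{eq:interp}. Then
$\bO_p(X^s)<\infty$ and
\[
\bO_p(X^{s+1}-X^s)\lesssim\tau^{(C\rho-c\vartheta)s}.
\]
Take $\rho\le\rho_0$ with $C\rho<c\vartheta$, so that these bounds are summable. For
each $n$ we have $X^s_n=A_n$ once $s$ is large. Hence
$A=X^{s_1}+\sum_{s\ge s_1}(X^{s+1}-X^s)$ for a large fixed $s_1$, and
$\bO_p(A)<\infty$.
\end{proof}

\section{Multi-parameter circle method: Proof of inequality (\ref{eq:key})}\label{sec:l2}

\begin{proof}[Proof of Proposition \ref{prop:key}]
We use induction on $k$.

\step{Step 1. Reduction to a slice.}
It suffices to prove, uniformly in $i$ and $l\ge\kappa_s$, that
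\begin{equation}\label{eq:goal}
\bM_2\big(\ind{\cS}(A-L^s)\big)\lessapprox R^{-c},\qquad
\cS:=\{n:n_i=l,\ \min n\ge\kappa_s\}.
\end{equation}
Indeed, let $\mathcal E^s:=\chi_s(A-L^s)$. Then
\[
\mathcal E^s-\mathcal E^{s+1}=(\chi_s-\chi_{s+1})(A-L^s)+\chi_{s+1}(L^{s+1}-L^s).
\]
Bound the first term by \eqref{eq:slices} and \eqref{eq:goal}, and the second by
\eqref{eq:diff}. This gives
$\bO_2(\mathcal E^s-\mathcal E^{s+1})\lesssim\tau^{(C\rho-c)s}\le\tau^{-cs/2}$ for
small $\rho$. For each $n$ we have $\mathcal E^s_n=0$ once $s$ is large, so summing
over levels gives \eqref{eq:key}.

If $k=1$, then $\cS$ is a single point, and \eqref{eq:goal} follows from
\eqref{eq:point} by Plancherel's theorem. Let $k\ge2$. By symmetry take $i=1$. From
now on all families are restricted to $n\in\cS$, so $M_1=\tau^l$ is fixed.

\step{Step 2. The decomposition.}
Write $L=L^s$, and let $L'$ be its analogue in $k-1$ variables at the same level.
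With $h:=\lfloor\log_\tau Q\rfloor\le\kappa/2$, define
\[
B_n(\xi):=\EE_{y\in[M_1]}\,\sigma_y(\xi)L'_{n'}(\lambda_y\xi),\qquad
\Pi_n(\xi):=\prod_{\gamma\in\Gamma^*}\sum_{\theta\in\cR_Q}
\eta\big(\tau^{\gamma\cdot n-h}(\xi_\gamma-\theta)\big).
\]
Let $C_0\ge1$ be the constant of Lemma \ref{lem:rigid}. By \eqref{eq:hier},
\begin{equation}\label{eq:Pi1}
\Pi_n(\xi)=1\qquad\text{if }\xi_\gamma\in\fM(R^{C_0},M^\gamma)
\text{ for all }\gamma\in\Gamma^*.
\end{equation}
In particular $\Pi L=L$, and so
\begin{equation}\label{eq:three}
A-L=(A-B)+(1-\Pi)B+\Pi(B-L).
\end{equation}
The induction hypothesis, with \eqref{eq:freeze} and \eqref{eq:pull}, gives
$\bM_2(A-B)\lesssim R^{-c}$.

\step{Step 3. Minor arcs.}
We bound $(1-\Pi)B$ by the exceptional-set argument of \cite[Section 7.1]{H+}. For
$y\in[M_1]$ put
\[
S^y_n(\xi):=(1-\Pi_n(\xi))\,\sigma_y(\xi)L'_{n'}(\lambda_y\xi),\qquad
\Omega_y:=\{\xi:S^y_n(\xi)\ne0\text{ for some }n\in\cS\}.
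\]
Propositions \ref{prop:prod} and \ref{prop:model}, with \eqref{eq:pull}, give
$\bM_2(S^y)\lessapprox1$. We claim that
\begin{equation}\label{eq:rare}
\EE_{y\in[M_1]}\ind{\Omega_y}(\xi)\le|\Gamma|/R\qquad\text{for every }\xi.
\end{equation}

Fix $\xi$. For $\gamma'\in\Gamma'$, consider the $n\in\cS$ such that
\begin{equation}\label{eq:minor}
\xi_{(a,\gamma')}\notin\fM(R^{C_0},M_1^aM'^{\gamma'})\qquad\text{for some }0\le a\le D.
\end{equation}
If there are any, let $N_{\gamma'}$ be the least value of $M'^{\gamma'}$ among them.
Since $M_1,N_{\gamma'}\ge\tau^\kappa\ge R^{C_0}$, Lemma \ref{lem:rigid} shows that
\begin{equation}\label{eq:few}
(\lambda_y\xi)_{\gamma'}\in\fM(R,N_{\gamma'})
\end{equation}
holds for a proportion less than $1/R$ of the $y\in[M_1]$.

Now suppose that $S^y_n(\xi)\ne0$. By \eqref{eq:Pi1}, condition \eqref{eq:minor} holds
for this $n$ and some $\gamma'$, so $M'^{\gamma'}\ge N_{\gamma'}$. Since
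$L'_{n'}(\lambda_y\xi)\ne0$, we also have
$(\lambda_y\xi)_{\gamma'}\in\fM(R,M'^{\gamma'})$, and \eqref{eq:few} follows. Summing
over $\gamma'$ proves \eqref{eq:rare}.

Define $f_y$ by $\hat f_y=\ind{\Omega_y}\hat f$. Then $S^y_nf=S^y_nf_y$ for all
$n\in\cS$. By the Cauchy--Schwarz inequality, Plancherel's theorem and \eqref{eq:rare},
\[
\big\|\sup_{n\in\cS}|(1-\Pi_n)B_nf|\big\|_2\lessapprox\EE_y\|f_y\|_2
\le\Big(\int_{\TT^\Gamma}\EE_y\ind{\Omega_y}\,|\hat f|^2\Big)^{1/2}
\lesssim R^{-1/2}\|f\|_2.
\]

\step{Step 4. Major arcs.}
We show that $\Pi(B-L)$ has the form of Proposition \ref{prop:small} with
$\Lambda=\Gamma^*$. Write $\xi=(\xi^*,\xi^0)$ as there. Suppose that
$\theta\in\cR_Q^{\Gamma^*}$, and that $\zeta:=M\circ(\xi^*-\theta)$ satisfies
$|\zeta|\le Q$. Then
\[
\lambda_y\theta\in\cR_{Q^{D+1}}^{\Gamma'}\qquad\text{and}\qquad
M'\circ(\lambda_y\xi-\lambda_y\theta)=\lambda_{y/M_1}\zeta,\qquad y\in[M_1].
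\]
A fraction in $\cR_R^{\Gamma'}$ that contributes to $L'_{n'}(\lambda_y\xi)$ is
therefore within $(D+2)Q\tau^{-\kappa}$ of $\lambda_y\theta$. By \eqref{eq:hier} this
is less than $Q^{-D-2}$, so the fraction equals $\lambda_y\theta$. Hence
\begin{equation}\label{eq:Bprofile}
B_n(\xi)=\EE_{y\in[M_1]}\,\sigma_y(\xi^0)\,\ind{\cR_R^{\Gamma'}}(\lambda_y\theta)\,
G'(\lambda_y\theta)\,\Phi'_s(\lambda_{y/M_1}\zeta),
\end{equation}
where $G'$ and $\Phi'_s$ are the analogues of $G$ and $\Phi_s$ in $k-1$ variables. By
the same separation of fractions,
\begin{equation}\label{eq:Lprofile}
L_n(\xi)=\ind{\cR_R^{\Gamma^*}}(\theta)\sum_{\theta^0\in\cR_R^{\Gamma\setminus\Gamma^*}}
G(\theta,\theta^0)\,\Phi_s\big(\zeta,M\circ(\xi^0-\theta^0)\big).
\end{equation}
For each $\xi^0$ at most one $\theta^0$ contributes, and $M\circ(\xi^0-\theta^0)$
involves only the fixed scale $M_1$.

The right sides of \eqref{eq:Bprofile} and \eqref{eq:Lprofile} are thus functions of
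$(\theta,\zeta,\xi^0)$ that \emph{do not depend on $n\in\cS$}. They are periodic in
$\theta$ and bounded by $1$. They are $O(1)$-Lipschitz in $\zeta$, because
$0<y/M_1\le1$. Let $H_\theta(\zeta,\xi^0)$ be their difference multiplied by
$\eta(\tau^{-h}\zeta)$. It vanishes for $|\zeta|>Q$, and
\[
\Pi_n(\xi)\big(B_n(\xi)-L_n(\xi)\big)=\sum_{\theta\in\cR_Q^{\Gamma^*}}
H_\theta\big(M\circ(\xi^*-\theta),\xi^0\big),\qquad n\in\cS.
\]
The terms have disjoint supports. So for any one $n\in\cS$,
\[
|H_\theta|\le\|B_n-A_n\|_\infty+\|A_n-L_n\|_\infty\lesssim R^{-c},
\]
by \eqref{eq:freeze} and the pointwise bound \eqref{eq:point} in $k-1$ and in $k$
variables. Apply Proposition \ref{prop:small} to a constant multiple of these
profiles, and restrict the resulting family to $\cS$. We obtain
$\bM_2(\Pi(B-L))\lessapprox R^{-c}$.

All three terms of \eqref{eq:three} have now been bounded. This proves
\eqref{eq:goal}, and with it Proposition \ref{prop:key} and Theorems \ref{thm:osc},
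\ref{thm:main} and \ref{thm:erg}.
\end{proof}

\end{document}
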